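\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Free}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathtt{G}}
\newcommand{\Os}{\Omega_\sharp}
\newcommand{\catA}{\mathcal{A}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\sSet}{\mathit{s}\mathcal{S}\mathit{et}}
\newcommand{\sSetOp}{\sSet\mathcal{O}\mathit{p}}
\newcommand{\dgVect}{\mathit{dg}\mathcal{V}\mathit{ect}}
\newcommand{\dgCom}{\mathit{dg}\mathcal{C}\mathit{om}}
\newcommand{\dgOpc}{\mathit{dg}\mathcal{O}\mathit{p}^c}
\newcommand{\dgHOpc}{\mathit{dgH}\mathcal{O}\mathit{p}^c}
\newcommand{\BiMod}{\mathcal{B}\mathit{i}\mathcal{M}\mathit{od}}
\newcommand{\dgBiModc}{\mathit{dg}\BiMod^c}
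\newcommand{\dgHBiModc}{\mathit{dgH}\BiMod^c}
\newcommand{\id}{\mathit{id}}
\DeclareMathOperator{\Mor}{\mathtt{Mor}}
\DeclareMathOperator{\Tot}{\mathtt{Tot}}
\DeclareMathOperator{\Dec}{\mathtt{Dec}}
\DeclareMathOperator{\Cyl}{\mathtt{Cyl}}
\DeclareMathOperator{\diag}{\mathtt{diag}}
\DeclareMathOperator{\cof}{cof}

\title[Rational homotopy theory of operadic bimodules]{A direct construction of the rational homotopy theory of operadic bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using neither colored operads nor bar duality, of Willwacher's extension of Fresse's rational homotopy theory to operadic bimodules. We also determine for which operads of finite type the comparison with Sullivan's forms holds.
\end{abstract}

\maketitle

\section{Introduction}

Fresse \cite{FresseBook,FresseExt} lifted Sullivan's adjunction between dg commutative algebras and simplicial sets to a Quillen adjunction
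\begin{equation}\label{equ:fresse}
\G\colon \dgHOpc \rightleftarrows \sSetOp^{op}\colon \Os
\end{equation}
between dg Hopf cooperads and simplicial operads. For every operad $P$ it provides comparison morphisms $\chi_P\colon\Os(P)(r)\to\Omega(P(r))$ to Sullivan's piecewise polynomial forms.

Willwacher \cite{Willwacher} obtained the analogous theory for operadic bimodules. He carries Fresse's results over to colored operads, and descends from there through a category of triples and its slice categories. In this note we prove his main theorem directly. Throughout, there are no operations of arity zero, and \emph{finite type} means that the rational cohomology is finite dimensional in each arity and degree.

\begin{introthm}\label{thm:main}
Let $P$, $Q$ be simplicial operads and let $C$, $D$ be dg Hopf cooperads.
\begin{enumerate}
\item (Berger--Moerdijk \cite{BM}) The arity-wise weak equivalences and fibrations make the category $\BiMod_{P,Q}$ of $P$-$Q$-bimodules a cofibrantly generated model category.
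\item The arity-wise quasi-isomorphisms are the weak equivalences of a cofibrantly generated model structure on the category $\dgHBiModc_{C,D}$ of dg Hopf $C$-$D$-bicomodules.
\item Arity-wise realization is the left adjoint of a Quillen adjunction
\[
\G\colon \dgHBiModc_{\Os(P),\Os(Q)}\rightleftarrows \BiMod_{P,Q}^{op}\colon \Os .
\]
\item Let $P$ and $Q$ be of finite type. Suppose that they are cofibrant with $P(1)$ and $Q(1)$ connected or, more generally, that $\chi_P$ and $\chi_Q$ are quasi-isomorphisms. Then for every cofibrant bimodule $M$ of finite type the natural comparison morphisms
\[
\chi_M\colon \Os(M)(r)\to\Omega(M(r))
\]
are quasi-isomorphisms.
\end{enumerate}
\end{introthm}

The hypothesis in (4) needs a comment. In \cite[Theorem 1]{Willwacher} only the connectivity and finiteness assumptions on $P$ and $Q$ are printed. The assertion is deduced there from a theorem on cofibrant colored operads, so the cofibrancy of $P$ and $Q$ is used tacitly. Without it the assertion is false, as we show in section \ref{sec:example}. We also show that our condition on $\chi_P$ and $\chi_Q$ is necessary. Thus (4) covers every pair $(P,Q)$ of finite type for which its conclusion holds.

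\subsection*{Sketch of the construction}
There are two difficulties, and each has a short solution.

The model structure requires a cylinder for bicomodules. One would like to tensor with the dual of $\QQ[t,dt]$, but this dual is not a coalgebra. We use in arity $r$ only the forms of polynomial degree at most $r$. These span a finite dimensional complex, and the duals have exactly the coproducts that the coaction calls for. The rest of the argument is familiar: we use finite dimensional subobjects as in Getzler--Goerss \cite{GG}, the dual of Quillen's path object argument as in \cite{HKRS}, and Smith's recognition theorem.

For free bimodules, (4) is the K\"unneth theorem. Following Fresse's strategy for operads, we reduce to this case by a simplicial resolution. One then has to know that conormalization computes homotopy limits of cosimplicial objects. For cooperads Fresse proves this with the cobar-bar resolution and explicit simplicial framings (\cite[II.9.4]{FresseBook}, \cite[Theorem 1.8]{FresseExt}), and the proof in \cite{Willwacher} rests on the colored version of that work. We observe that it can be replaced by a few lines using Illusie's d\'ecalage, an argument due to Rodr\'iguez Gonz\'alez \cite[Theorem 5.1]{RG} in the setting of descent categories. This also reproves Fresse's comparison theorem for operads, so that we do not need to assume it.

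\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes notation and proves the reduction to free objects. We apply it to operads in section \ref{sec:operads}. Theorem \ref{thm:main} is proved in section \ref{sec:bimodules}, and section \ref{sec:sharp} shows that its last part is sharp.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work over $\QQ$. Complexes are non-negatively graded cochain complexes unless stated otherwise. In the model categories $\dgVect$ of complexes and $\dgCom$ of unital dg commutative algebras, the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections. The cofibrations of $\dgVect$ are the maps that are injective in positive degrees. The symmetric algebra functor $\Sym\colon\dgVect\to\dgCom$ is left Quillen and preserves quasi-isomorphisms. The realization $\G(A)=\Mor_{\dgCom}(A,\Omega(\Delta^\bullet))$ and Sullivan's functor form a Quillen adjunction \cite[\S 8]{BG}
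\begin{equation}\label{equ:sullivan}
\G\colon\dgCom\rightleftarrows\sSet^{op}\colon\Omega .
\end{equation}
By the K\"unneth theorem, the exterior product $\Omega(X)\otimes\Omega(Y)\to\Omega(X\times Y)$ is a quasi-isomorphism for $X$ and $Y$ of finite type.

A symmetric sequence is a functor on non-empty finite sets and bijections. For sequences in $\sSet$, respectively in $\dgVect$ or $\dgCom$, the plethysm is
\[
(X\circ Y)(S)=\coprod_{\pi}X(\pi)\times\prod_{b\in\pi}Y(b),
\quad\text{respectively}\quad
\prod_{\pi}X(\pi)\otimes\bigotimes_{b\in\pi}Y(b),
\]
where $\pi$ runs over the finitely many partitions of $S$ into non-empty blocks. Its unit is denoted by $\one$. The formula shows that $\circ$ preserves arity-wise weak equivalences, filtered colimits and finite type. We reserve the symbol $\circ$ for plethysm, also between morphisms.

Operads and bimodules are monoids and bimodules for $\circ$ in simplicial sequences. Cooperads and bicomodules are defined dually. They are called \emph{dg} if they take values in $\dgVect$, and \emph{dg Hopf} if they take values in $\dgCom$. As in \cite{FresseExt}, cooperads are coaugmented and conilpotent. Weak equivalences are always defined arity-wise, and levelwise in diagrams. We write $[-,-]$ for morphisms in the localization at the weak equivalences.

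\subsection{Smith's theorem}
For a set of morphisms $I$, let $\cof(I)$ be the class of retracts of relative $I$-cell complexes.

\begin{thm}[{Smith, see \cite[Theorem 1.7, Propositions 1.15 and 1.18]{Beke}}]\label{thm:smith}
Let $\catC$ be a locally presentable category, and let $H$ be a functor from $\catC$ to vector spaces that preserves filtered colimits. Let $\mathcal W$ be the class of morphisms inverted by $H$. Suppose that $I$ is a set of morphisms such that
\begin{enumerate}
\item every morphism with the right lifting property against $I$ is in $\mathcal W$;
\item $\cof(I)\cap\mathcal W$ is closed under pushouts and transfinite compositions.
\end{enumerate}
Then $\catC$ has a cofibrantly generated model structure with weak equivalences $\mathcal W$ and cofibrations $\cof(I)$.
\end{thm}

\subsection{Totalization}
Let $\catC$ be one of the following:
\begin{enumerate}
\item[(a)] the category of dg cooperads, or of dg bicomodules over two fixed cooperads;
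\item[(b)] the opposite of the category of simplicial operads, or of $\BiMod_{P,Q}$.
\end{enumerate}
Write $c\colon\catC\to\catC^\Delta$ for the constant cosimplicial object functor. We define a functor $\Tot\colon\catC^\Delta\to\catC$.

In case (b), $\Tot$ is the arity-wise diagonal $\diag$ of bisimplicial sets.

In case (a), it is the arity-wise conormalized total complex, which is a finite sum in each degree. The dual shuffle map $\Tot(X\otimes Y)\to\Tot X\otimes\Tot Y$ is counital, coassociative and symmetric. It therefore induces counital and coassociative maps $\Tot(X\circ Y)\to\Tot X\circ\Tot Y$, so that $\Tot$ preserves cooperads and bicomodules, cf.\ \cite[II.9.4.5]{FresseBook}. Conilpotence is preserved as well, since a reduced tree-wise coproduct in $\Tot N$ is that of the $N^n$ followed by the dual shuffle map.

Call a coaugmentation $cA\to N$ \emph{split} if, in each arity, the underlying coaugmented object of $\dgVect$ or $\sSet^{op}$ has extra codegeneracies, on either side. We use three classical properties of cosimplicial complexes and bisimplicial sets.
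\begin{enumerate}
\item[(T1)] $\Tot$ preserves weak equivalences, and $\Tot c=\id$.
\item[(T2)] If $cA\to N$ is split, then $A\to\Tot N$ is a weak equivalence.
\item[(T3)] The two iterated totalizations of a bicosimplicial object have naturally isomorphic underlying sequences.
\end{enumerate}

\begin{lemm}[{cf.\ \cite[Theorem 5.1]{RG}}]\label{lem:dec}
For $A\in\catC$ and $N\in\catC^\Delta$, the map $\Tot\colon[cA,N]\to[A,\Tot N]$ is bijective.
\end{lemm}
\begin{proof}
Let $N^{m,n}=N([m]*[n])=N^{m+n+1}$, where $*$ is the ordinal sum. The inclusions of the two summands give maps
\[
N^m\longrightarrow N^{m,n}\longleftarrow N^n .
\]
The coaugmentations $cN^m\to N^{m,\bullet}$ and $cN^n\to N^{\bullet,n}$ are split. In both cases the extra codegeneracies identify the last element of the first summand with the first element of the second. Put $(\Dec N)^n=\Tot N^{\bullet,n}$. Totalizing over $m$ gives natural morphisms
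\[
c\Tot N\xrightarrow{\ i\ }\Dec N\xleftarrow{\ j\ }N
\]
in $\catC^\Delta$. By (T2), $j$ is a weak equivalence. So is $\Tot i$: by (T3) we may totalize over $n$ first, and then (T2) and (T1) apply.

All these functors preserve weak equivalences. Hence $e_N=j^{-1}i\colon c\Tot N\to N$ is natural on the localization of $\catC^\Delta$. Moreover $\Tot e_N$ is invertible, and $e_{cA}=\id$. For $h\in[cA,N]$, naturality gives $h=e_N\,c(\Tot h)$, which proves injectivity. For $g\in[A,\Tot N]$ we have $\Tot(e_N\,cg)=(\Tot e_N)\,g$, which proves surjectivity.
\end{proof}

\subsection{Reduction to free objects}\label{sec:reduction}
Let $\catC$ be as in (a) and $\catA^{op}$ as in (b). Suppose that $\catC$ and $\catA$ are cofibrantly generated model categories, and that we are given a Quillen adjunction
\[
L\colon\catC\rightleftarrows\catA^{op}\colon R
\]
together with natural maps of complexes $\chi_M\colon R(M)(r)\to\Omega(M(r))$. Call $M\in\catA$ \emph{good} if $\chi_{M'}$ is a quasi-isomorphism for some cofibrant $M'$ weakly equivalent to $M$. It is then one for every such $M'$, because $R$ preserves weak equivalences between cofibrant objects of $\catA$.

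\begin{prop}\label{prop:descent}
Let $B_\bullet\to M$ be a split augmented simplicial object of $\catA$. If every $B_n$ is good, then $M$ is good.
\end{prop}
\begin{proof}
Apply a cofibrant replacement functor to obtain $B'_\bullet\to M'$. By (T2) for $B_\bullet\to M$ and by (T1), the map $\diag B'_\bullet\to M'$ is a weak equivalence. For the same reason, so is the bottom arrow of the commutative square
\[
\begin{tikzcd}
R(M')(r)\ar{r}{\eta}\ar{d}[swap]{\chi} & \Tot R(B'_\bullet)(r)\ar{d}{\Tot\chi}\\
\Omega(M'(r))\ar{r} & \Tot\Omega(B'_\bullet(r)).
\end{tikzcd}
\]
The right-hand arrow is a quasi-isomorphism by assumption and (T1). It remains to treat $\eta$.

Using functorial replacements levelwise, the derived adjunction of $(L,R)$ extends to cosimplicial objects, compatibly with $c$. For cofibrant $V\in\catC$ we thus have bijections
\begin{align*}
[V,RM']&\cong[M',LV]\cong[\diag B'_\bullet,LV]\cong[B'_\bullet,cLV]\\
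&\cong[cV,RB'_\bullet]\cong[V,\Tot RB'_\bullet],
\end{align*}
of which the third and the fifth come from Lemma \ref{lem:dec}. The second and third together send $f$ to the composite of $cf$ with the augmentation $B'_\bullet\to cM'$. Hence the whole chain is composition with $\eta$, and $\eta$ is a weak equivalence by the Yoneda lemma.
\end{proof}

\section{Rational homotopy theory of operads}\label{sec:operads}

We recall the setting of \eqref{equ:fresse} from \cite[Theorems 1.4 and 1.6, section 2]{FresseExt}. The categories $\sSetOp$, $\dgOpc$ and $\dgHOpc$ are cofibrantly generated model categories, and the fibrations of $\sSetOp$ are defined arity-wise. The forgetful functor $\dgHOpc\to\dgOpc$ is right Quillen. Its left adjoint is given by $(\Sym V)(r)=\Sym(\bar V(r))$, where $\bar V$ is the kernel of the counit $V\to\one$. The morphism $\chi_P$ is arity-wise adjoint to the operad morphism $P\to\G\Os(P)$. Thus, if $\gamma$ is a composition map of $P$ and $\sum a'\otimes a''$ is the corresponding cocomposition of $a\in\Os(P)$, then
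\begin{equation}\label{equ:compat}
\gamma^*\chi_P(a)=\sum\chi_P(a')\times\chi_P(a'').
\end{equation}

The following theorem shows that the first hypothesis in Theorem \ref{thm:main}(4) implies the second, and we use it for nothing else. The operadic James construction in the proof is Fresse's idea.

\begin{thm}[{Fresse \cite[Theorem 2.3]{FresseExt}}]\label{thm:operads}
If $P$ is a cofibrant operad of finite type and $P(1)$ is connected, then $\chi_P$ is a quasi-isomorphism.
\end{thm}
\begin{proof}
We use section \ref{sec:reduction} with $\catC=\dgOpc$, $L=\G\Sym$ and $R=\Os$. Let $X$ be a simplicial sequence of finite type such that $Y=X(1)$ is pointed and connected. Let $\Free_*X$ be the free operad on $X$ with the base point as unit. Then
\begin{equation}\label{equ:trees}
\Free_*X(r)=\coprod_T\ \prod_{v}X(\mathrm{in}(v))\times\prod_{e}JY .
\end{equation}
Here $JY$ is the James construction, and $T$ runs over the finitely many rooted trees with $r$ labeled leaves whose vertices $v$ have at least two inputs. The index $e$ runs over all edges, including the root and the leaves. The algebra $H_*(JY)$ is the tensor algebra on $\tilde H_*(Y)$ \cite[Proposition 3C.8]{Hatcher}. So $\Free_*X$ is again of finite type and connected in arity one.

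Let $\bar\Omega X\subset\Omega X$ be obtained by keeping, in arity one, only the forms that vanish at the base point. By adjunction, morphisms $V\to\Os(\Free_*X)$ of dg cooperads correspond to pointed maps $X\to\G\Sym V$, hence to maps of dg sequences $\bar V\to\bar\Omega X$. So $\Os(\Free_*X)$ is the cofree conilpotent cooperad on $\bar\Omega X$, that is,
\[
\Os(\Free_*X)(r)=\bigoplus_T\ \bigotimes_v\Omega(X(\mathrm{in}(v)))\otimes\bigotimes_e T^c(\bar\Omega Y),
\]
with $T^c$ the tensor coalgebra. The map $\chi$, followed by restriction to $X$, is the projection to $\one\oplus\bar\Omega X=\Omega X$. By \eqref{equ:compat}, $\chi$ is therefore given on each tree by the exterior product of the identity maps at the vertices and of its unary component $\chi_1\colon T^c(\bar\Omega Y)\to\Omega(JY)$ at the edges.

Take cocycles $a_i\in\bar\Omega Y$ and classes $y_j\in\tilde H_*(Y)$. Again by \eqref{equ:compat}, the form $\chi_1(a_1\otimes\dots\otimes a_k)$ evaluates on $y_1\cdots y_l$ to $\pm\prod_i\langle a_i,y_i\rangle$ if $k=l$, and to zero otherwise. This is a perfect pairing in each degree, since $Y$ is connected and of finite type. Hence $\chi_1$ is a quasi-isomorphism, and so is $\chi_{\Free_*X}$ by the K\"unneth theorem.

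Apply this to a projectively cofibrant replacement $X'$ of the pointed sequence $X$. The operad $\Free_*X'$ is cofibrant, and is weakly equivalent to $\Free_*X$ by \eqref{equ:trees}. So $\Free_*X$ is good. Proposition \ref{prop:descent}, applied to the split resolution $B_n=\Free_*^{n+1}P$, now shows that $P$ is good.
\end{proof}

\section{Rational homotopy theory of operadic bimodules}\label{sec:bimodules}

\subsection{Simplicial bimodules}
Bimodules are the algebras over the monad $FX=P\circ X\circ Q$ on simplicial sequences, which preserves filtered colimits. The functors $\mathrm{Ex}^\infty$ and $(-)^{\Delta^1}$ preserve finite products. Applied arity-wise, they therefore give functorial fibrant replacements of bimodules, and path objects for the fibrant ones. By Quillen's path object argument, the projective model structure on sequences transfers to $\BiMod_{P,Q}$. This is part (1) of Theorem \ref{thm:main}, a case of \cite[Theorem 2.1]{BM}.

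\subsection{Hopf bicomodules}
Fix dg Hopf cooperads $C$ and $D$. The formula $KX=C\circ X\circ D$ defines a comonad on sequences in $\dgVect$ and one on sequences in $\dgCom$. Their categories of coalgebras are $\dgBiModc_{C,D}$ and $\dgHBiModc_{C,D}$. In both, colimits are formed arity-wise. Both are locally presentable, as are the coalgebras over any comonad on a locally presentable category that preserves filtered colimits \cite[Proposition A.1]{CR}. There is an adjunction
\begin{equation}\label{equ:sym}
\Sym\colon\dgBiModc_{C,D}\rightleftarrows\dgHBiModc_{C,D}\colon\omega ,
\end{equation}
in which $\omega$ forgets the products and $\Sym$ is applied arity-wise. The coaction on $\Sym V$ is the algebra morphism extending $V\to KV\to K\Sym V$.

Call a dg sequence $V$ \emph{finite} if $\bigoplus_rV(r)$ is finite dimensional.

\begin{lemm}\label{lem:finite}
Every finite set of elements of a dg bicomodule $V$ lies in a finite sub-bicomodule.
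\end{lemm}
\begin{proof}
Let $\delta\colon V\to KV$ be the coaction. Choose a finite dg symmetric subsequence $U\subset V$ such that $V'=\delta^{-1}(KU)$ contains the given elements. The counit axiom shows that $\delta$ is injective and that $V'\subset U$. Tensor products over a field preserve inclusions and intersections, hence so does $K$. Therefore $KV'=(K\delta)^{-1}(KKU)$. By coassociativity $(K\delta)\delta V'\subset KKU$, and so $\delta V'\subset KV'$.
\end{proof}

\begin{lemm}\label{lem:cyl}
Every morphism $f\colon V\to W$ of finite dg bicomodules factors as $V\to Z\to W$, where $Z$ is finite, $V\to Z$ is injective in positive degrees, and $Z\to W$ is a quasi-isomorphism.
\end{lemm}
\begin{proof}
For $r\geq1$, consider the finite dimensional subcomplex
\[
A_r=\operatorname{span}(1,t,\dots,t^r,\ dt,t\,dt,\dots,t^{r-1}dt)\subset\QQ[t,dt].
\]
We have $A_r\subset A_{r+1}$ and $A_rA_s\subset A_{r+s}$. The inclusion $\QQ\to A_r$ is a quasi-isomorphism, and evaluation at $t=0,1$ maps $A_r$ onto $\QQ^2$.

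We allow negative degrees for the moment, and set
\[
(\Cyl V)(r)=V(r)\otimes A_r^* .
\]
A component of the coaction of $V$ has the form
\[
V(r)\to C(k)\otimes V(s_1)\otimes\dots\otimes V(s_k)\otimes D(r_1)\otimes\dots\otimes D(r_s),
\]
with $s=s_1+\dots+s_k$ and $r=r_1+\dots+r_s$. As all $r_j\geq1$, we have $s\leq r$. So we may tensor this component with the dual of the multiplication $A_{s_1}\otimes\dots\otimes A_{s_k}\to A_r$. The resulting maps are equivariant and coassociative, because $\QQ[t,dt]$ is graded commutative and associative. They are counital, because the multiplication is the identity for $k=1$ and $s_1=r$. Hence $\Cyl V$ is a bicomodule.

The two evaluations and the inclusion of the constants are multiplicative. They dualize to morphisms of bicomodules
\[
V\oplus V\xrightarrow{(i_0,i_1)}\Cyl V\xrightarrow{\ p\ }V,\qquad pi_0=pi_1=\id,
\]
where $(i_0,i_1)$ is injective and $p$ is a quasi-isomorphism. Let $Z'$ be the pushout of $i_1$ and $f$. Then $i_0$ induces an injection $V\to Z'$, and $(fp,\id_W)$ induces a morphism $Z'\to W$. Their composite is $f$. The morphism $Z'\to W$ is a quasi-isomorphism, since its section $W\to Z'$ is a pushout of the injective quasi-isomorphism $i_1$.

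Finally, $Z'$ lies in degrees $\geq-1$. Let $Z$ be its quotient by the elements of degree $-1$ and their differentials. The chain maps $Z'\to KZ'\to KZ$ and $Z'\to W$ have non-negatively graded targets, so they factor through $Z$. Thus $Z$ is a quotient bicomodule of $Z'$ that maps to $W$. The quotient map is bijective in positive degrees and on cohomology in degrees $\geq0$, so $Z$ has the required properties.
\end{proof}

Let $I$ be a set of representatives for the morphisms of finite dg bicomodules that are injective in positive degrees. The next result contains part (2) of Theorem \ref{thm:main}.

\begin{prop}\label{prop:model}
The categories $\dgBiModc_{C,D}$ and $\dgHBiModc_{C,D}$ have cofibrantly generated model structures whose weak equivalences are the quasi-isomorphisms, and whose cofibrations are $\cof(I)$ and $\cof(\Sym I)$, respectively. Cofibrations are in particular arity-wise cofibrations, and \eqref{equ:sym} is a Quillen adjunction.
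\end{prop}
\begin{proof}
We apply Theorem \ref{thm:smith}, with $H$ the total cohomology. Let $g\colon X\to Y$ have the right lifting property against $I$. By Lemma \ref{lem:finite}, a cocycle of $Y$ lies in a finite sub-bicomodule $W$. Lifting against $0\to W$ shows that it is the image of a cocycle of $X$.

Next let $x\in X$ be a cocycle with $g(x)=dy$. Choose finite sub-bicomodules $V\subset X$ containing $x$, and $W\subset Y$ containing $g(V)$ and $y$. Factor $V\to W$ through $Z$ as in Lemma \ref{lem:cyl}. The image of $x$ is exact in $W$, hence in $Z$. The lifting property extends the inclusion $V\to X$ over $Z$, so $x$ is exact in $X$. Thus $g$ is a quasi-isomorphism. This proves condition (1) for $I$, and by adjunction for $\Sym I$.

The morphisms in $I$ and $\Sym I$ are arity-wise cofibrations in $\dgVect$ and $\dgCom$, respectively. As colimits are arity-wise, the same holds for $\cof(I)$ and $\cof(\Sym I)$. The quasi-isomorphisms in these classes are therefore arity-wise acyclic cofibrations, and condition (2) follows. Lastly, $\Sym$ preserves cofibrations and quasi-isomorphisms.
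\end{proof}

The generating cofibrations used in \cite{Willwacher} belong to $\Sym I$, up to isomorphism. So the identity is a left Quillen equivalence from that model structure to ours, and everything below holds for either one.

\subsection{Rational homotopy theory}
From now on $C=\Os(P)$ and $D=\Os(Q)$. The functor $\G$ turns tensor products into products. This gives unital and associative maps $\G X\circ\G Y\to\G(X\circ Y)$ for sequences $X$, $Y$ in $\dgCom$. Hence $\G$ takes Hopf bicomodules to $\G C$-$\G D$-bimodules, which we restrict along $P\to\G C$ and $Q\to\G D$.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Colimits of Hopf bicomodules and limits of bimodules are formed arity-wise. So $\G\colon\dgHBiModc_{C,D}\to\BiMod_{P,Q}^{op}$ preserves colimits. Its source is locally presentable, so it has a right adjoint $\Os$ by the special adjoint functor theorem. By Proposition \ref{prop:model} and \eqref{equ:sullivan}, $\G$ sends (acyclic) cofibrations to arity-wise (acyclic) fibrations, so the adjunction is Quillen.
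\end{proof}

We define $\chi_M\colon\Os(M)(r)\to\Omega(M(r))$ as the arity-wise adjoint of $M\to\G\Os(M)$.

\begin{lemm}\label{lem:free}
For a simplicial sequence $X$ we have $\Os(FX)=K\Omega X$, and $\chi_{FX}$ is the composite
\[
C\circ\Omega X\circ D\xrightarrow{\chi_P\circ\id\circ\chi_Q}\Omega P\circ\Omega X\circ\Omega Q\xrightarrow{\ \times\ }\Omega(P\circ X\circ Q).
\]
\end{lemm}
\begin{proof}
For a Hopf bicomodule $N$ there are natural bijections
\[
\Mor(FX,\G N)\cong\Mor(X,\G N)\cong\Mor(N,\Omega X)\cong\Mor(N,K\Omega X),
\]
where the two middle terms are morphisms of sequences. This proves the first claim. The identity of $K\Omega X$ corresponds to
\[
P\circ X\circ Q\to\G C\circ\G\Omega X\circ\G D\to\G(C\circ\Omega X\circ D),
\]
because this is a bimodule morphism whose restriction to $X$ is adjoint to the counit $K\Omega X\to\Omega X$. Its arity-wise adjoint is the stated composite.
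\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
By Theorem \ref{thm:operads}, $\chi_P$ and $\chi_Q$ are quasi-isomorphisms under either hypothesis. We use section \ref{sec:reduction} with $\catC=\dgBiModc_{C,D}$, $L=\G\Sym$ and $R=\omega\Os$.

Let $X$ be a sequence of finite type and $X'$ a projectively cofibrant replacement. Then $FX'$ is cofibrant and weakly equivalent to $FX$. By Lemma \ref{lem:free} and the K\"unneth theorem, $\chi_{FX'}$ is a quasi-isomorphism. So $FX$ is good.

The resolution $B_n=F^{n+1}M$ of $M$ is split by the unit of $F$, and each $F^nM$ is of finite type. Hence $M$ is good by Proposition \ref{prop:descent}. Since $M$ is cofibrant, $\chi_M$ is a quasi-isomorphism.
\end{proof}

\section{The hypothesis on the operads}\label{sec:sharp}

\subsection{Necessity}
\begin{prop}
Let $P$ and $Q$ be of finite type. If $\chi_M$ is a quasi-isomorphism for the cofibrant bimodule $M=F\one=P\circ Q$, then $\chi_P$ and $\chi_Q$ are quasi-isomorphisms.
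\end{prop}
\begin{proof}
By Lemma \ref{lem:free} and the K\"unneth theorem, the plethysm $\chi_P\circ\chi_Q$ is a quasi-isomorphism. As a morphism of dg sequences, $\id_{\one}$ is a retract of both $\chi_P$ and $\chi_Q$, by way of the constants in arity one and evaluation at the operadic unit. Hence $\chi_P=\chi_P\circ\id_{\one}$ and $\chi_Q=\id_{\one}\circ\chi_Q$ are retracts of $\chi_P\circ\chi_Q$.
\end{proof}

\subsection{An example}\label{sec:example}
We show that connectivity and finite type alone do not suffice. Let $q\colon\Delta^1\times\Delta^1\to S^2=\Delta^2/\partial\Delta^2$ collapse the boundary of the square together with one of its two triangles. Put
\[
P(2)=\Delta^1,\qquad P(3)=S^2,\qquad P(r)=*\quad\text{otherwise},
\]
with trivial symmetric group actions, and let both partial compositions $P(2)\times P(2)\to P(3)$ be $q$. This is an operad, since every associativity relation not involving the unit lies in arity at least four.

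An operad morphism $P\to\G A$ is a family of equivariant algebra morphisms $\varphi_r\colon A(r)\to\Omega(P(r))$ that satisfy \eqref{equ:compat}, with $\varphi_1$ the counit. In particular $q^*\varphi_3(a)$ lies in the subalgebra $\Omega(\Delta^1)\otimes\Omega(\Delta^1)$ of $\Omega(\Delta^1\times\Delta^1)$, so it is a single polynomial form on the square. Its restriction to the collapsed triangle lies in $\QQ$, hence it lies in $\QQ$ itself. As $q^*$ is injective, $\varphi_3$ takes values in $\QQ$.

Such families are therefore exactly the morphisms from $A$ to the Hopf cooperad that equals $\Omega(\Delta^1)$ in arity two and $\QQ$ in all other arities. This cooperad is thus $\Os(P)$.

Now take $Q=\one$, so that $\Os(Q)$ is the terminal cooperad $\one$, and consider the cofibrant bimodule $M=F\one=P$. All spaces involved are finite, and $P(1)=Q(1)=*$. But Lemma \ref{lem:free} gives $\Os(M)(3)=\QQ$, whereas $M(3)=S^2$.

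\end{document}
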